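\documentclass[leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\calS}{\mathcal S}

\begin{document}

\title{Estimation from above of the maximum wave speed\\
in the Riemann problem for the Euler equations\\
at a cost independent of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an algorithm that bounds from above the maximum wave speed in the
Riemann problem for the Euler equations, with an error that is known before the
data are given. The two states may obey different co-volume or Noble--Abel
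stiffened gas laws, with arbitrary exponents $\gamma_L,\gamma_R\ge1$. After $k$
iterations the relative overestimate is at most $12\cdot5^{-3^k}$, so three
iterations always give an error below $10^{-17}$. The resulting cost,
$O(\log\log(1/\epsilon))$ for the accuracy $\epsilon$, has the optimal order
among computations by arithmetic operations and radicals.
\end{abstract}

\section{Introduction}
The aim of this paper is to bound the maximum wave speed $\lmax$ in the Riemann
problem of gas dynamics from above, to a prescribed relative accuracy, with an
amount of work that depends on that accuracy only. Such bounds define the
artificial viscosity and the time step of invariant domain preserving schemes
\cite{GPinv}. An underestimate voids the guarantees of the scheme, and an
overestimate adds diffusion and shortens the time step.

The closest earlier work is that of Guermond and Popov \cite{GP}. For a
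co-volume gas with $1<\gamma\le\frac53$, they prove that the two-rarefaction
pressure exceeds the intermediate pressure $p^*$, and they enclose $p^*$ by a
cubically convergent iteration. Their main theorem says that any tolerance on
$\lmax$ is met after a finite number of steps, which depends on the data. Three
steps gave the accuracy $10^{-15}$ in their experiments. This is not true of all
data: we show in Appendix~\ref{Sec:counter} that their iteration can be
arbitrarily inaccurate after any fixed number of steps.

Later work has widened the range of guaranteed bounds. Clayton, Guermond and
Popov \cite{CGP} allow any two exponents $\gamma_L,\gamma_R>1$, and use this
problem as a surrogate for tabulated equations of state; see also \cite{CGMPT}.
Clayton and Tovar \cite{CT} use a stiffened gas surrogate with a different
reference pressure on each side and $\gamma$ close to $1$. Non-iterative bounds
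are derived by Toro, M\"uller and Siviglia \cite{TMS}, and bounds for composite
equations of state by Favrie and Maier \cite{FM}. Mu\~noz-Moncayo, Quezada de
Luna and Ketcheson \cite{MQK} give iterations that converge for all data. Thus
the existence of upper bounds for $\gamma>\frac53$ is known. We are not aware,
however, of an earlier result that reaches a given accuracy in a number of steps
independent of the data, even for one ideal gas.

What is new here is such a result. The $k$th output of our algorithm satisfies
\[
\lmax\le\lmax^k\le\bigl(1+12\cdot5^{-3^k}\bigr)\lmax
\]
for all admissible states and all material parameters, which may differ on the
two sides. There are three ingredients. The first is an explicit guess within a
factor $3$ of $p^*$. The second is an integral representation of the wave
curves. It yields an enclosure of $p^*$ whose logarithmic width $W$ is reduced
to at most $W^3/32$ at each step. The third is a correction that converts an
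error on $p^*$ into an error relative to the width of the Riemann fan, with no
loss as $\gamma\to1$. The bracketing strategy and the use of the width of the
fan come from \cite{GP}. The rational models in the iteration are of a type that
is classical for secular equations \cite{BG,Melman}. All the statements assume
exact arithmetic, and we report no timings.

The paper is arranged as follows. The problem is formulated in
\S\ref{Sec:prelim}, and the formulas for the extreme wave speeds are recalled in
\S\ref{Sec:speeds}. The algorithm is built in \S\ref{Sec:algo}, where the main
result is Theorem~\ref{Thm:main}. Its cost is discussed in \S\ref{Sec:cost}, and
Proposition~\ref{Prop:lower} gives a lower bound of the same order.
Appendix~\ref{Sec:counter} contains the counter-example mentioned above.

\section{Preliminaries}\label{Sec:prelim}
This section fixes the notation and the class of data.

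\subsection{Formulation of the problem}
We consider the Euler equations
\[
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\qquad
\partial_tE+\partial_x(u(E+p))=0,
\]
where $E=\rho e+\frac12\rho u^2$, with the data $(\rho_L,u_L,p_L)$ for $x<0$ and
$(\rho_R,u_R,p_R)$ for $x>0$. The multidimensional problem in a given direction
reduces to this one, see \cite[\S2]{GP}. On the side $Z\in\{L,R\}$ of the
contact wave, the material obeys the Noble--Abel stiffened gas law
\begin{equation}\label{eos}
p=(\gamma_Z-1)\frac{\rho(e-q_Z)}{1-b_Z\rho}-\gamma_Z\pi_Z .
\end{equation}
The co-volume gas is the case $\pi_Z=q_Z=0$. We call the data
\emph{admissible} if
\begin{equation}\label{adm}
\gamma_Z\ge1,\qquad \rho_Z>0,\qquad 0\le b_Z\rho_Z<1,\qquad p_Z+\pi_Z>0,
\qquad Z\in\{L,R\}.
\end{equation}
When $\gamma_Z=1$, the formulas of \S\ref{Sec:speeds} are understood as limits,
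so that $(x^\alpha-1)/\alpha$ means $\log x$ for $\alpha=0$.

\subsection{Normalization}
Let $v=1/\rho$. Replacing $p$ by $p+\pi_Z$ and $e$ by $e-\pi_Z(v-b_Z)-q_Z$ turns
\eqref{eos} into the co-volume law, and changes neither the form $de+p\,dv$ nor
the Hugoniot relation. Hence the wave curves are the co-volume ones, written in
the variable $p+\pi_Z$. We may therefore add a constant to all the pressures and
subtract it from $\pi_L$ and $\pi_R$. We may also exchange the two sides by the
reflection $x\mapsto-x$. From now on we assume that
\begin{equation}\label{norm}
\min(\pi_L,\pi_R)=0,\qquad p_L\le p_R,
\qquad\text{and we set}\quad p_\flat:=\max(p_L,0).
\end{equation}
Then $p_R>0$, but $p_L$ can be negative if $\pi_L>0$.

\section{The extreme wave speeds}\label{Sec:speeds}
The formulas in this section are standard; see \cite[Chap.~4]{Toro} and
\cite[\S3]{GP}.

\subsection{Wave curves}
Define the sound speed $a_Z$ and four constants by
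\begin{gather*}
a_Z^2:=\frac{\gamma_Z(p_Z+\pi_Z)}{\rho_Z(1-b_Z\rho_Z)},\qquad
\alpha_Z:=\frac{\gamma_Z-1}{2\gamma_Z},\qquad
\kappa_Z:=\frac{2(1-b_Z\rho_Z)}{\gamma_Z+1},\\
c_Z:=\frac{a_Z(1-b_Z\rho_Z)}{\gamma_Z},\qquad
D_Z:=\pi_Z+\frac{\gamma_Z-1}{\gamma_Z+1}(p_Z+\pi_Z).
\end{gather*}
Observe that $0\le\alpha_Z<\frac12$, $0<\kappa_Z\le1$, $0<c_Z\le a_Z$ and
$D_Z\ge0$. For $p>0$ let
\begin{equation}\label{curves}
\begin{gathered}
w_Z(p):=\Bigl(\frac{p+D_Z}{\rho_Z\kappa_Z}\Bigr)^{\frac12},\qquad
s_Z(p):=\kappa_Z\Bigl(w_Z(p)-\frac{a_Z^2}{w_Z(p)}\Bigr)
=\frac{p-p_Z}{\rho_Zw_Z(p)},\\
r_Z(p):=\frac{c_Z}{\alpha_Z}
\Bigl(\Bigl(\frac{p+\pi_Z}{p_Z+\pi_Z}\Bigr)^{\alpha_Z}-1\Bigr).
\end{gathered}
\end{equation}
Here $w_Z$ is the speed of a shock relative to the gas ahead of it, and
$w_Z(p_Z)=a_Z$. The wave curve $f_Z$ equals the shock curve $s_Z$ for $p\ge p_Z$
and the rarefaction curve $r_Z$ for $p\le p_Z$. Values at $p=0$ are limits. Both
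branches have explicit inverses:
\begin{equation}\label{inverses}
s_Z^{-1}(v)=p_Z+\rho_Zv\,\frac{v+\sqrt{v^2+4\kappa_Z^2a_Z^2}}{2\kappa_Z},\qquad
r_Z^{-1}(v)=(p_Z+\pi_Z)\Bigl(1+\frac{\alpha_Zv}{c_Z}\Bigr)^{\frac1{\alpha_Z}}-\pi_Z .
\end{equation}
The intermediate pressure $p^*$ is the positive zero of the increasing function
\[
\phi(p):=f_L(p)+f_R(p)+u_R-u_L .
\]
If there is none, a vacuum forms and one sets $p^*=0$. The extreme speeds are
\begin{equation}\label{speeds}
\lambda_1^-=u_L-w_L(\max(p^*,p_L)),\qquad
\lambda_3^+=u_R+w_R(\max(p^*,p_R)),
\end{equation}
and $\lmax:=\max(|\lambda_1^-|,|\lambda_3^+|)=\max(-\lambda_1^-,\lambda_3^+)$.

\subsection{Wave pattern}
If $\phi(p_\flat)\ge0$, then $p^*\le p_\flat\le p_R$, and \eqref{speeds} gives
\begin{equation}\label{trivial}
\lambda_1^-=u_L-w_L(p_\flat),\qquad\lambda_3^+=u_R+a_R .
\end{equation}
This covers the solutions with two rarefactions and those with a vacuum.

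If $\phi(p_\flat)<0$, then $p^*>p_\flat$ and the left wave is a shock. The right
wave is a shock exactly when $\phi(p_R)<0$. The set $\calS$ of the sides
carrying a shock is thus known without computing $p^*$. We define on the whole
half-line $p>0$
\begin{equation}\label{Phi}
\Phi(p):=u_R-u_L+s_L(p)+
\begin{cases}s_R(p)&\text{if }\calS=\{L,R\},\\
r_R(p)&\text{if }\calS=\{L\}.\end{cases}
\end{equation}
This function is smooth and increasing, and $\Phi(p^*)=0$.

\section{Uniform estimation of $\lmax$ from above}\label{Sec:algo}
We first collect the properties of the wave curves that we need, and then
describe the three stages of the algorithm. We assume in the lemmas that
$\phi(p_\flat)<0$.

\subsection{Elementary waves}
On $[p_\flat,\infty)$ we write $\phi=F+H$, where
\begin{equation}\label{FH}
F(p):=s_L(p)-s_L(p_\flat),\qquad H(p):=f_R(p)+s_L(p_\flat)+u_R-u_L .
\end{equation}
Both functions increase to $+\infty$, and both are inverted by \eqref{inverses}.

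\begin{lemma}\label{Lem:waves}
The following holds for all admissible data.
\begin{enumerate}
\item[(i)] $H$ is concave and of class $C^1$, and $pH'(p)$ is nondecreasing.
\item[(ii)] $F(p)/\sqrt p$ is nondecreasing on $(p_\flat,\infty)$.
\item[(iii)] There is a nonnegative function $m\not\equiv0$ such that
\begin{equation}\label{Pick}
\Phi'(p)=\int_0^\infty\frac{m(\xi)}{(p+\xi)^2}\,d\xi\qquad\text{for all }p>0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $Z$, except in $p_Z$. Differentiating \eqref{curves} gives
\begin{equation}\label{deriv}
s'(p)=\frac1{2\rho}\Bigl(\frac1w+\frac{a^2}{w^3}\Bigr),\qquad
r'(p)=\frac1{\rho a}\Bigl(\frac{p+\pi}{p_Z+\pi}\Bigr)^{\alpha-1}.
\end{equation}
(i) Both derivatives decrease, and they agree at $p_Z$. Hence $f$ is concave and
of class $C^1$. Since $p+\pi=\rho\kappa(w^2-\alpha a^2)$, we have
\begin{equation}\label{logder}
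(p+\pi)s'(p)=\frac\kappa2\Bigl(w+(1-\alpha)\frac{a^2}w-\alpha\frac{a^4}{w^3}\Bigr),
\qquad
(p+\pi)r'(p)=c\Bigl(\frac{p+\pi}{p_Z+\pi}\Bigr)^{\alpha}.
\end{equation}
The first expression is nondecreasing in $w$ for $w\ge a$, and the second is
nondecreasing in $p$. So $(p+\pi)f'(p)$ is nondecreasing. It remains to multiply
by $p/(p+\pi)$, which is positive and nondecreasing.

(ii) Take $Z=L$ and $w_\flat:=w(p_\flat)\ge a$. From
$F=\kappa(w-w_\flat)(1+a^2/(ww_\flat))$ and
$p-p_\flat=\rho\kappa(w^2-w_\flat^2)$ we obtain
\[
\frac{F(p)}{\sqrt p}=\frac1\rho\Bigl(1-\frac{p_\flat}p\Bigr)\cdot
\frac{\sqrt p}{w}\cdot\frac{w+a^2/w_\flat}{w+w_\flat}.
\]
Each factor is positive and nondecreasing, because $p_\flat\ge0$, $D\ge0$ and
$a^2/w_\flat\le w_\flat$.

(iii) By \eqref{deriv}, $\Phi'$ is a linear combination with positive
coefficients of functions $(p+d)^{-\beta}$, with $d\ge0$ and
$\beta\in\{\frac12,\frac32,1-\alpha_R\}\subset(0,2)$. Each of them has the form
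\eqref{Pick}, in view of Euler's beta integral
\[
\int_d^\infty\frac{(\xi-d)^{1-\beta}}{(p+\xi)^2}\,d\xi
=B(2-\beta,\beta)\,(p+d)^{-\beta}.\qedhere
\]
\end{proof}

\subsection{Initialization}
The initial guess is obtained by inverting one wave curve at a time. Inversions
of a single wave curve are also used to bound the pressure in \cite{FM}.

\begin{algorithm}[H]
\caption{Initialization}\label{Alg:init}
\begin{algorithmic}[1]
\If{$\phi(p_\flat)\ge0$} \Return the exact speeds \eqref{trivial}
\EndIf
\State $p_a=H^{-1}(0)$ and $C=p_aH'(p_a)$
\State $p_b=F^{-1}(\frac{11}{10}C)$ and $p_c=F^{-1}(\max(0,-H(p_b)))$
\State $p_2^0=\min(p_a,\max(p_b,p_c))$ and $p_1^0=\frac13p_2^0$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Initial enclosure]\label{Lem:init}
We have $p_1^0\le p^*\le p_2^0$.
\end{lemma}

\begin{proof}
Since $H(p^*)=-F(p^*)<0$, the number $p_a$ is well defined and $p_a>p^*$.
Moreover $C>0$ and $p_b>p_\flat$. We distinguish two cases.

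Case 1: $p_b\ge p^*$. Then $-H(p_b)\le F(p^*)$, so $p_c\le p^*$ and
$p_2^0=\min(p_a,p_b)\ge p^*$. Let $x:=p_2^0/p^*$. The concavity of $H$ gives
$H(p^*)\le H'(p_a)(p^*-p_a)$. Together with Lemma~\ref{Lem:waves}(ii), this
implies
\[
C\Bigl(1-\frac1x\Bigr)\le C\Bigl(1-\frac{p^*}{p_a}\Bigr)\le F(p^*)
\le F(p_b)\Bigl(\frac{p^*}{p_b}\Bigr)^{\frac12}\le\frac{11\,C}{10\sqrt x}.
\]
Hence $\sqrt x-1/\sqrt x\le\frac{11}{10}<\sqrt3-1/\sqrt3$, and $x<3$.

Case 2: $p_b<p^*$. Then $F(p_c)=-H(p_b)>F(p^*)$, so $p_c>p^*$ and
$p_2^0=\min(p_a,p_c)\ge p^*$. Let $y:=F(p^*)/F(p_b)$, so that
$F(p^*)=\frac{11}{10}Cy$. By Lemma~\ref{Lem:waves}, we have $pH'(p)\le C$ for
$p\le p_a$, and $p^*/p_b\le y^2$. Therefore
\[
F(p_c)-F(p^*)=H(p^*)-H(p_b)\le C\log(p^*/p_b)\le2C\log y .
\]
Using Lemma~\ref{Lem:waves}(ii) once more, we conclude that
\[
\Bigl(\frac{p_c}{p^*}\Bigr)^{\frac12}\le\frac{F(p_c)}{F(p^*)}
\le1+\frac{20}{11}\,\frac{\log y}{y}\le1+\frac{20}{11\,\mathrm e}<1.67<\sqrt3 .
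\qedhere
\]
\end{proof}

\subsection{The iteration}
Let $0<p_1\le p^*\le p_2\le3p_1$. We evaluate $\Phi$ and two derivatives at the
single point $\bar p:=\sqrt{p_1p_2}$, and we set
\begin{equation}\label{step}
\begin{gathered}
\delta:=\frac{\Phi(\bar p)}{\bar p\,\Phi'(\bar p)},\qquad
\theta:=-\frac{\bar p\,\Phi''(\bar p)}{2\Phi'(\bar p)},\qquad
\sigma:=\delta+2\theta-1,\\
y_G:=1-\frac{\delta}{1+\theta\delta},\qquad
y_Q:=\frac{2\theta}{\sigma+\sqrt{\sigma^2+4\theta(1-\theta)}} .
\end{gathered}
\end{equation}
The number $\bar py_G$ is the Halley iterate of $\bar p$. The new enclosure is
\begin{equation}\label{update}
p_1^+:=\max\bigl(p_1,\bar p\min(y_G,y_Q)\bigr),\qquad
p_2^+:=\min\bigl(p_2,\bar p\max(y_G,y_Q)\bigr).
\end{equation}

\begin{lemma}[Contraction]\label{Lem:step}
The numbers $y_G$ and $y_Q$ are well defined and positive,
$p_1\le p_1^+\le p^*\le p_2^+\le p_2$, and
\[
\log\frac{p_2^+}{p_1^+}\le\frac1{32}\Bigl(\log\frac{p_2}{p_1}\Bigr)^3 .
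\]
\end{lemma}

\begin{proof}
Step 1: representation. Let $\nu$ be the image of the probability measure
$m(\xi)\,d\xi/(\Phi'(\bar p)(\bar p+\xi)^2)$ under the map
$\xi\mapsto\tau=\bar p/(\bar p+\xi)\in(0,1)$. Differentiating \eqref{Pick} shows
that $\theta=\int\tau\,d\nu$, so $0<\theta<1$. Integrating \eqref{Pick} from
$\bar p$ to $y\bar p$ gives
\[
\frac{\Phi(y\bar p)}{\bar p\,\Phi'(\bar p)}=\delta+\int K(y,\tau)\,d\nu(\tau),
\qquad K(y,\tau):=\frac{y-1}{1+\tau(y-1)},\qquad y>0 .
\]
Let $W:=\log(p_2/p_1)$ and $y^*:=p^*/\bar p$. Then
$|\log y^*|\le W/2\le\log\sqrt3$ and
\begin{equation}\label{root}
\int K(y^*,\tau)\,d\nu(\tau)=-\delta .
\end{equation}
As $K(y,\tau)$ lies between $y-1$ and $1-1/y$, we have $|\delta|\le\sqrt3-1<1$.
It follows that $y_G=(1-(1-\theta)\delta)/(1+\theta\delta)$ is positive. The
functions
\[
G(y):=K(y,\theta),\qquad Q(y):=(1-\theta)K(y,0)+\theta K(y,1)
\]
increase on $(0,\infty)$ and vanish at $y=1$. The equation $Q(y)=-\delta$ reads
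$(1-\theta)y^2+\sigma y-\theta=0$, and its positive root is $y_Q$. Likewise
$G(y_G)=-\delta$.

If $\delta=0$, then $y_G=y_Q=y^*=1$ and we are done. Since
$K(1/y,1-\tau)=-K(y,\tau)$, the substitution
$(y,\tau,\theta,\delta)\mapsto(1/y,1-\tau,1-\theta,-\delta)$ preserves
\eqref{root}, the equations for $y_G$ and $y_Q$, and the interval
$|\log y|\le W/2$. It is therefore enough to treat the case $\delta<0$, in which
$y^*$, $y_G$ and $y_Q$ are larger than $1$.

Step 2: enclosure. For $y>1$ the function $K(y,\cdot)$ is convex on $[0,1]$.
Jensen's inequality and the bound by the chord give
$G(y^*)\le-\delta\le Q(y^*)$. Hence $y_Q\le y^*\le y_G$, which proves that
$p_1^+\le p^*\le p_2^+$.

Step 3: width. Let $t:=\log y_Q$ and $T:=\min(\log y_G,W/2)$. Then $0<t\le T$
and $\log(p_2^+/p_1^+)=T-t$. For $y>1$, a direct computation gives
\[
\frac1{G(y)}-\frac1{Q(y)}=\frac{y-1}{\frac1{1-\theta}+\frac y\theta}
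\le\frac{y-1}{(1+\sqrt y)^2}=\tanh\Bigl(\frac{\log y}4\Bigr),
\]
where we used the Cauchy--Schwarz inequality. Now
$G(\mathrm e^T)\le G(y_G)=Q(\mathrm e^t)$ and $1/G(y)=\theta+1/(y-1)$. Thus
\[
\frac{\sinh\frac{T-t}2}{2\sinh\frac t2\,\sinh\frac T2}
=\frac1{G(\mathrm e^t)}-\frac1{G(\mathrm e^T)}
\le\frac1{G(\mathrm e^t)}-\frac1{Q(\mathrm e^t)}\le\tanh\frac t4 .
\]
With $x\le\sinh x\le x\,\mathrm e^{x^2/6}$ for $x\ge0$, we infer that
\[
T-t\le8\sinh\tfrac T2\,\sinh^2\tfrac t4\le\tfrac14Tt^2\mathrm e^{T^2/16}.
\]
If $T-t$ were larger than $T^3/4$, we would have
$t<T(1-T^2/4)\le T\mathrm e^{-T^2/4}$, and the last inequality would give
$T-t<T^3/4$, a contradiction. Hence $T-t\le T^3/4\le W^3/32$.
\end{proof}

\begin{remark}[Origin of the two models]
Identity \eqref{Pick} says that $\Phi$ is a Pick function, and $G$ and $Q$ are
the one-point Gauss rule and the two-point Lobatto rule for $\nu$. Bounds from
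such pairs of rules are classical \cite{GM}. Related third-order methods for
secular equations are analyzed in \cite{BG,Melman}.
\end{remark}

\subsection{Estimation of $\lambda_1^-$, $\lambda_3^+$ and $\lmax$}
Inserting $p_2$ in \eqref{speeds} gives guaranteed bounds, but their relative
error is not controlled uniformly. For instance, for a symmetric collision with
$\gamma=1$ and $b=0$ we have $\lmax=w-u_L=a^2/w$, which is much smaller than $w$
when the shocks are strong. We remove this difficulty by solving exactly for the
part of $\Phi$ that can be large, namely
\[
S(p):=\sum_{Z\in\calS}\kappa_Zw_Z(p)=X_L\sqrt{p+D_L}+X_R\sqrt{p+D_R}.
\]
Here $X_Z:=\sqrt{\kappa_Z/\rho_Z}$ if $Z\in\calS$, and $X_Z:=0$ otherwise. With
$d:=D_R-D_L$, the inverse of $S$ on its range is
\[
S^{-1}(V)=\Biggl(\frac{V^2-X_R^2d}{X_LV+X_R\sqrt{V^2+(X_L^2-X_R^2)d}}\Biggr)^2-D_L .
\]
To check this formula, note that for $V=S(p)$ the square root in the denominator
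equals $X_L\sqrt{p+D_R}+X_R\sqrt{p+D_L}$. Given an enclosure $[p_1,p_2]$, we set
\begin{equation}\label{output}
\begin{gathered}
\hat p:=\min\bigl(p_2,\;S^{-1}(S(p_1)-\Phi(p_1))\bigr),\\
\hat\lambda_1:=u_L-w_L(\hat p),\qquad
\hat\lambda_3:=u_R+\begin{cases}w_R(\hat p)&\text{if }R\in\calS,\\
a_R&\text{if }R\notin\calS.\end{cases}
\end{gathered}
\end{equation}

Starting from Algorithm~\ref{Alg:init}, the update \eqref{update} defines
enclosures $[p_1^k,p_2^k]$ for all $k\ge0$. We denote by $\lambda_1^k$ and
$\lambda_3^k$ the corresponding speeds \eqref{output}, or the exact speeds
\eqref{trivial} if $\phi(p_\flat)\ge0$. Finally
$\lmax^k:=\max(-\lambda_1^k,\lambda_3^k)$.

\begin{algorithm}[H]
\caption{Upper bound on $\lmax$ with tolerance $\epsilon$}\label{Alg:main}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{Alg:init}, and stop if it returns the exact speeds
\State Determine $\calS$ from the sign of $\phi(p_R)$, and set $k=0$
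\While{$p_2^k>\mathrm e^{\epsilon/2}p_1^k$}
\State Compute $(p_1^{k+1},p_2^{k+1})$ by \eqref{step}--\eqref{update}, and increase $k$ by one
\EndWhile
\State \Return $\lambda_1^k$, $\lambda_3^k$ and $\lmax^k$, computed by \eqref{output}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{Thm:main}
For all data satisfying \eqref{adm} and all $k\ge0$, we have
$\lambda_1^k\le\lambda_1^-$ and $\lambda_3^+\le\lambda_3^k$, and
\begin{gather}
\lambda_3^k-\lambda_1^k\le\bigl(1+6\cdot5^{-3^k}\bigr)(\lambda_3^+-\lambda_1^-),
\label{main_fan}\\
\lmax\le\lmax^k\le\bigl(1+12\cdot5^{-3^k}\bigr)\lmax .\label{main_max}
\end{gather}
For every $\epsilon\in(0,1]$, Algorithm~\ref{Alg:main} stops after at most
$\lceil\log_3\log_5(12/\epsilon)\rceil$ iterations, and its output satisfies
$\lmax\le\lmax^k\le(1+\epsilon)\lmax$.
\end{theorem}

\begin{proof}
We may assume that $\phi(p_\flat)<0$. Let $W_k:=\log(p_2^k/p_1^k)$. By
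Lemmas~\ref{Lem:init} and~\ref{Lem:step}, every interval $[p_1^k,p_2^k]$
contains $p^*$, and
\begin{equation}\label{Wk}
W_k\le\sqrt{32}\,\Bigl(\frac{\log3}{\sqrt{32}}\Bigr)^{3^k}\le6\cdot5^{-3^k}.
\end{equation}
Lemma~\ref{Lem:gap} below shows that $\lambda_1^--\lambda_1^k$ and
$\lambda_3^k-\lambda_3^+$ are nonnegative, and that their sum is at most
$W_k(\lambda_3^+-\lambda_1^-)$. This proves \eqref{main_fan}. Since
$\lambda_3^+-\lambda_1^-\le2\lmax$, it also gives
\begin{equation}\label{apost}
0\le\lmax^k-\lmax\le2W_k\lmax ,
\end{equation}
and \eqref{main_max} follows. The loop ends as soon as $2W_k\le\epsilon$, so the
last statement is a consequence of \eqref{Wk} and \eqref{apost}.
\end{proof}

\begin{remark}[Other equations of state]
The theorem applies to the surrogate Riemann problems of \cite{CGP,CGMPT,CT}
whenever their sound speeds are positive. For a tabulated equation of state it
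therefore controls the wave speed of the surrogate, which is the one used in
those schemes. It says nothing about the exact Riemann fan of a law outside the
family \eqref{eos}.
\end{remark}

\subsection{Gap estimate}
It remains to compare the error with the width of the fan. The gap condition of
\cite{GP} bounds this width from below by $c(\gamma)(a_L+a_R)$, with a constant
that vanishes as $\gamma\to1$. We keep the exact expression of the width
instead.

\begin{lemma}[Gap estimate]\label{Lem:gap}
Let $0<p_1\le p^*\le p_2\le3p_1$ and $W:=\log(p_2/p_1)$. Then $\hat p$ is well
defined, $\hat\lambda_1\le\lambda_1^-$, $\lambda_3^+\le\hat\lambda_3$, and
\[
(\lambda_1^--\hat\lambda_1)+(\hat\lambda_3-\lambda_3^+)\le W(\lambda_3^+-\lambda_1^-).
\]
\end{lemma}

\begin{proof}
Let $w_Z^*:=w_Z(p^*)$, and let $\chi:=0$ if $R\in\calS$ and $\chi:=1$ otherwise.
We insert $u_R-u_L=-f_L(p^*)-f_R(p^*)$ in \eqref{speeds}. Since $r_R(p^*)\le0$
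when $\chi=1$, we obtain
\begin{equation}\label{gap}
\lambda_3^+-\lambda_1^-\ge\sum_{Z\in\calS}
\Bigl((1-\kappa_Z)w_Z^*+\kappa_Z\frac{a_Z^2}{w_Z^*}\Bigr)+\chi a_R .
\end{equation}
The function
\[
N(p):=S(p)-\Phi(p)=\sum_{Z\in\calS}\kappa_Z\frac{a_Z^2}{w_Z(p)}-\chi r_R(p)+u_L-u_R
\]
decreases, so $N(p_1)\ge N(p^*)=S(p^*)$. As $S$ increases to $+\infty$, the
number $\hat p$ is well defined and $p^*\le\hat p\le p_2$. Hence
$\Delta_Z:=w_Z(\hat p)-w_Z^*\ge0$ for $Z\in\calS$. The quantity to be estimated
is $\sum_{Z\in\calS}\Delta_Z$.

Because $D_Z\ge0$, both $w_Z(\hat p)/w_Z^*$ and $w_Z^*/w_Z(p_1)$ are at most
$\mathrm e^{W/2}$, and $\mathrm e^{W/2}\le1+W$ for $0\le W\le\log3$. If $\chi=1$,
then $p^*\le p_R$, and \eqref{logder} gives $p\,r_R'(p)\le c_R\le a_R$ on
$[p_1,p^*]$. Consequently
\begin{align*}
\sum_{Z\in\calS}\kappa_Z\Delta_Z&=S(\hat p)-S(p^*)\le N(p_1)-N(p^*)
\le W\Bigl(\sum_{Z\in\calS}\kappa_Z\frac{a_Z^2}{w_Z^*}+\chi a_R\Bigr),\\
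\sum_{Z\in\calS}(1-\kappa_Z)\Delta_Z&\le W\sum_{Z\in\calS}(1-\kappa_Z)w_Z^* .
\end{align*}
We add these two inequalities and use \eqref{gap}.
\end{proof}

\section{Cost of the algorithm}\label{Sec:cost}
We first make the constants explicit, and then show that the dependence of the
cost on $\epsilon$ cannot be improved.

\subsection{Number of iterations}
The first inequality in \eqref{Wk} and \eqref{apost} give the following bounds,
which hold for all admissible data:
\[
\begin{array}{|c||c|c|c|c|}\hline
k&0&1&2&3\\\hline
\lmax^k/\lmax-1\ \le&2.2&0.083&4.5\times10^{-6}&6.9\times10^{-19}\\\hline
\end{array}
\]
For fixed $k$, the number $\lmax^k$ is an explicit function of the data. It is
computed with $O(k+1)$ arithmetic operations, comparisons and square roots, and
at most $k+4$ other powers (logarithms or exponentials if $\gamma_R=1$). The
ordinary powers come from $\phi(p_\flat)$, $p_a$, $H(p_b)$, $\Phi(p_1^k)$, and
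one evaluation of $r_R$ per iteration; the derivatives of $r_R$ need no further
power, by \eqref{logder}.

As an illustration, take the ideal gas with $\gamma=\frac75$, $\rho_L=\rho_R=1$,
$u_L=u_R$, $p_L=0.01$ and $p_R=1000$. Up to a reflection this is the first test
of \cite[\S5.2]{GP}, where $p^*\approx460.894$. Algorithm~\ref{Alg:init} gives
the enclosure $[1000/3,1000]$. Then $\delta\approx0.2190$ and
$\theta\approx0.3737$, and the next enclosure lies in $[460.4,461.8]$.

\subsection{A lower bound}
Fix a finite set of rational constants and a finite set of rational exponents.
A \emph{computation of length $n$} starts from the data and these constants and
performs $n$ steps. Each step adds, subtracts, multiplies or divides two
available numbers, or raises a positive available number to one of the
exponents. Comparisons and branching are free. For $\gamma_L=\gamma_R=\frac75$,
Theorem~\ref{Thm:main} provides such a computation of length
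$O(\log\log(1/\epsilon))$ with relative error at most $\epsilon$.

\begin{proposition}\label{Prop:lower}
Consider the ideal gas with $\gamma=\frac75$ and the data
$(\rho_L,u_L,p_L)=(\frac56,14,6)$, $(\rho_R,u_R,p_R)=(\frac56,0,30)$. Then
$\lmax$ is not expressible by radicals. Moreover, there is $A>1$, depending only
on the constants and the exponents, such that the result $x$ of any computation
of length $n\ge1$ satisfies $|x-\lmax|\ge\exp(-A^n)$. In particular, the
accuracy $\epsilon$ requires at least $c\log\log(1/\epsilon)$ steps as
$\epsilon\to0$, for some $c>0$.
\end{proposition}

\begin{proof}
Here $\kappa_Z=\frac56$, $D_L=1$ and $D_R=5$. Both waves are shocks, since
$\phi(30)=24/\sqrt{31}-14<0$. Let $z_Z:=\sqrt{p^*+D_Z}$ and
$\zeta:=\frac12(z_L+z_R)$. Then $z_L=\zeta-1/\zeta$, $z_R=\zeta+1/\zeta$, and
$\lmax=\frac65z_R$. The equation $\phi(p^*)=0$ reads
$z_L-7/z_L+z_R-35/z_R=14$, that is,
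\[
\zeta^5-7\zeta^4-21\zeta^3+13\zeta+7=0 .
\]
Modulo $2$ this polynomial has no root and is not divisible by
$\zeta^2+\zeta+1$, so it is irreducible. Modulo $7$ it equals
$\zeta(\zeta-1)(\zeta+1)(\zeta^2+1)$, with an irreducible last factor. By
Dedekind's theorem, its Galois group over $\mathbb Q$ contains a $5$-cycle and a
transposition. The group is therefore $S_5$, and $\zeta$ is not expressible by
radicals. Neither is $\lmax$, since $\zeta$ solves a quadratic equation over
$\mathbb Q(\lmax)$. In particular $x\ne\lmax$.

Let $h$ be the absolute logarithmic height. We recall from \cite[\S1.5]{BoGu}
that, for algebraic numbers,
\[
h(x\pm y)\le h(x)+h(y)+\log2,\qquad h(xy^{\pm1})\le h(x)+h(y),\qquad
h(x^r)=|r|h(x)\quad(r\in\mathbb Q),
\]
and that a nonzero algebraic number $y$ of degree $j$ satisfies Liouville's
inequality $|y|\ge\mathrm e^{-jh(y)}$. Each step of a computation multiplies by
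at most a fixed factor both the degree of the field generated so far and the
quantity $1+\max h$, the maximum being taken over the available numbers. Hence
the degree and the height of $x-\lmax$ are at most $A_1^n$ for some $A_1>1$.
Liouville's inequality gives the result with $A=A_1^2$.
\end{proof}

\appendix
\section{A counter-example}\label{Sec:counter}
We show here that no bound like \eqref{main_max} holds for the algorithm of
\cite{GP}. Take an ideal gas with $1<\gamma\le\frac53$ and the data
$\rho_Z=p_Z=1$, $u_L=-u_R=U>0$. We drop the index $Z$, and we write
$\frac12\phi=\psi:=s-U$ on $[1,\infty)$.

For these data, the algorithm of \cite[\S4.2]{GP} builds enclosures
$x_k<p^*<y_k$ as follows. It starts from
\[
y_0=\Bigl(1+\frac{(\gamma-1)U}{2a}\Bigr)^{\frac{2\gamma}{\gamma-1}},\qquad
x_0=\max\Bigl(1,\;y_0-\frac{\psi(y_0)}{\psi'(y_0)}\Bigr).
\]
Let $P_d$ and $P_u$ be the quadratic Hermite interpolants of $\psi$ at the nodes
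$(x_k,x_k,y_k)$ and $(x_k,y_k,y_k)$. Then $x_{k+1}$ and $y_{k+1}$ are the unique
zeros of $P_d$ and $P_u$ in $(x_k,y_k)$, and the $k$th upper bound on $\lmax$ is
$w(y_k)-U$.

\begin{proposition}
For each fixed $k\ge0$, we have $(w(y_k)-U)/\lmax\to\infty$ as $U\to\infty$.
Hence, for any tolerance, the number of iterations in \cite{GP} is unbounded
over the data.
\end{proposition}

\begin{proof}
Let $\eta:=1/(\gamma-1)$. The notation $\lesssim$ and $\gtrsim$ refers to large
$U$, with constants depending on $\gamma$ and $k$. We prove by induction that
\begin{equation}\label{slow}
x_k\lesssim U^{2-2^{1-k}},\qquad y_k\gtrsim U^{2+2^{1-k}\eta}.
\end{equation}
For $p\ge1$ we have $0\le s(p)\lesssim\sqrt p$ and $s'(p)\gtrsim1/\sqrt p$. The
bound on $y_0$ is immediate. It implies that $\psi(y_0)/(y_0\psi'(y_0))\to2$, so
$x_0=1$ for large $U$.

Assume \eqref{slow}, and let $\ell:=y_k-x_k$. For large $U$ we have
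$\ell\ge y_k/2$ and $-U\le\psi(x_k)\le-U/2$. The leading coefficient of $P_d$ is
$(\psi[x_k,y_k]-\psi'(x_k))/\ell\ge-\psi'(x_k)/\ell$, where $\psi[x_k,y_k]$ is
the divided difference. Therefore
\[
P_d(x_k+t)\ge-U+\tfrac12\psi'(x_k)\,t\qquad\text{for }0\le t\le\ell/2 .
\]
The value $t=2U/\psi'(x_k)\lesssim U\sqrt{x_k}$ is in this range for large $U$.
Hence $x_{k+1}\le x_k+t\lesssim U^{2-2^{-k}}$.

The polynomial $P_u$ is concave, and
$P_u'(x_k)=2\psi[x_k,y_k]-\psi'(y_k)\le2s(y_k)/\ell\lesssim y_k^{-1/2}$. From
$0=P_u(y_{k+1})\le-U/2+P_u'(x_k)(y_{k+1}-x_k)$ we deduce that
$y_{k+1}\gtrsim U\sqrt{y_k}\gtrsim U^{2+2^{-k}\eta}$. This proves \eqref{slow}.

Finally, $s(p^*)=U$ gives $\lmax\le w(p^*)\lesssim U$, whereas
$w(y_k)-U\gtrsim U^{1+2^{-k}\eta}$.
\end{proof}

\end{document}
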